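\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{definition}[example]{Definition}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\Sym{{\bf Sym}}
\def\Des{{\rm Des\,}}
\def\bt{{\bf t}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\CC{{\mathcal C}}
\def\eps{\varepsilon}
\def\rr{{\mathfrak r}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[The cone of $F$-positive symmetric functions]
{On the facets of the cone of $F$-positive symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the conjecture of Billera, Thomas and van Willigenburg on the facets
of the cone of $F$-positive symmetric functions, by means of a multivariate
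$(1-t)$-transform, and extend it to all finite Coxeter groups. The same
transform proves the conjecture of Gillespie and Salois on the Schur
$Q$-functions of frayed ribbons.
\end{abstract}

\maketitle

\section{Introduction}

Many symmetric functions are first obtained as sums of fundamental
quasi-symmetric functions $F_I$. This property, called $F$-positivity, is
weaker than Schur positivity. Gessel \cite{Ges} showed that the coefficient of
$F_I$ in a symmetric function $f$ is its scalar product with the ribbon Schur
function $r_I$. The $F$-positive symmetric functions of degree $n$ therefore
form a polyhedral cone, defined by the $2^{n-1}$ inequalities $\<f,r_I\>\ge0$.

In 2004, Billera, Thomas and van Willigenburg \cite{BTW} determined which of
these inequalities coincide, by finding all the equalities $r_I=r_J$. They also
proved that the Schur functions span extreme rays of the cone, and conjectured
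that its facets are in bijection with the distinct ribbon Schur functions. In
other words, once the repetitions have been removed, no inequality should follow
from the others.

The distinct ribbon Schur functions were later counted by Rubey \cite{Rub}.
There are $262632$ of them in degree $20$, where the cone has dimension $627$.
The equality theorem has been followed by work on other skew shapes \cite{RSW},
on Schur $Q$-functions \cite{BW,GS}, and on ribbons whose difference is a single
Schur function \cite{Tom}. These results compare two shapes at a time, whereas
the conjecture involves positive combinations of arbitrarily many ribbons. To our
knowledge, it has remained open.

\medskip
We prove here the conjecture in all degrees: \emph{no ribbon Schur function is a
nonnegative linear combination of the ribbon Schur functions different from it.}

Our starting point is a construction which Novelli, Tevlin and Thibon \cite{NTT}
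introduced for the study of noncommutative Hall-Littlewood functions. They found
that the $(1-t)$-transform of \cite{NCSF2} remains an automorphism of algebras
when the powers $t^i$ are replaced by independent parameters $t_i$. The classical
transform is singular at $t=-1$, but with independent parameters one may take
$t_i=-1$ for all $i$. The matrix of the transform is then twice a Hadamard matrix.
This provides coordinates in which a ribbon Schur function is given by sums of
products of signs, and enough of these sums take their extreme values for
convexity to apply.

The coordinates indexed by two or three parts lead to a problem on circulant
graphs, which we solve with a variant of the implication classes of Gallai
\cite{Gal}. The other coordinates then force a periodicity, which allows an
induction on the degree. The proof does not use the equality theorem of
\cite{BTW}. We deduce the same statement for the characters of Solomon's descent
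representations of any finite Coxeter group.

Our method gives no description of the extreme rays of the cone. It does apply to
Schur $Q$-functions, and we use it in an appendix to prove the conjecture of
Gillespie and Salois \cite{GS} that a frayed ribbon is determined by its
$Q$-function, up to antipodal reflection.

\section{Notations}

We mostly follow \cite{NCSF1,Mcd}. The ground field is $\R$.

Let $I=(i_1,\dots,i_r)$ be a composition of $n$. We write $I\vDash n$, $|I|=n$,
$\ell(I)=r$, $\bar I=(i_r,\dots,i_1)$ and
$\Des(I)=\{i_1,i_1+i_2,\dots,i_1+\dots+i_{r-1}\}$. The concatenation of $I$ and
$J$ is $IJ$, and $I\triangleright J$ is obtained from it by adding together the
last part of $I$ and the first part of $J$.

The algebra $\Sym$ of noncommutative symmetric functions is freely generated by
$S_1,S_2,\dots$. It has the bases $S^I=S_{i_1}\cdots S_{i_r}$ and
\begin{equation}
R_I=\sum_{\Des(J)\subseteq\Des(I)}(-1)^{\ell(I)-\ell(J)}S^J\qquad(|J|=|I|),
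\end{equation}
and $R_IR_J=R_{IJ}+R_{I\triangleright J}$. The commutative images of $S^I$ and
$R_I$ in the algebra $Sym$ of symmetric functions are $h_I=h_{i_1}\cdots h_{i_r}$
and $r_I$.

Functions on $\Z_n=\Z/n\Z$ are identified with $n$-periodic functions on $\Z$.
Periods are positive integers. For $f:\Z\to\R$, we set $\tau_cf(x)=f(x-c)$, and
we denote by $f^{(p)}$ the function equal to $0$ on $p\Z$ and to $f$ elsewhere.

The \emph{sign function} of $I\vDash n$ is the function on $\Z_n$ defined by
$\eps_I(0)=0$ and, for $0<x<n$,
\begin{equation}
\eps_I(x)=\begin{cases}-1&\text{if $x\in\Des(I)$,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Its even and odd parts are
\begin{equation}
g_I(x)=\frac{\eps_I(x)+\eps_I(-x)}2,\qquad u_I(x)=\frac{\eps_I(x)-\eps_I(-x)}2 .
\end{equation}
For $x\neq0$ in $\Z_n$, one of these two numbers is $0$ and the other is $\pm1$.
We have $g_{\bar I}=g_I$ and $u_{\bar I}=-u_I$.

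\section{The cone of $F$-positive symmetric functions}

We first recall the setting of \cite{BTW}. A symmetric function of degree $n$
expands as $f=\sum_I\<f,r_I\>F_I$, so that the cone in question is
\begin{equation}
\CC_n=\{f\in Sym_n\mid \<f,r_I\>\ge0\ \text{for all $I\vDash n$}\}.
\end{equation}
It contains the Schur functions, hence has nonempty interior. Its facets thus
correspond to the extreme rays of the dual cone, which is generated by the $r_I$.

Two compositions are \emph{equivalent} if $r_I=r_J$. For $I\vDash m$ and
$B\vDash p$, let $I\circ B$ be the composition of $mp$ whose sign function is
$\eps_I(x/p)$ for $x\in p\Z$, and $\eps_B(x)$ elsewhere. By
\cite[Theorem 4.1]{BTW}, $I$ and $J$ are equivalent if and only if
$I=I_1\circ\dots\circ I_k$ and $J=J_1\circ\dots\circ J_k$ with
$J_i\in\{I_i,\bar I_i\}$. The conjecture of \cite{BTW} is that each equivalence
class defines a facet of its own. In dual form, this is the following statement.

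\begin{theorem}\label{main}
Suppose that $r_I=\sum_K\alpha_Kr_K$, where $K$ runs over a finite family of
compositions of $n=|I|$, and all $\alpha_K>0$. Then $r_K=r_I$ for all $K$ in the
family.
\end{theorem}

The proof will be completed in Section \ref{secproof}.

For example, $\sum_\lambda a_\lambda s_\lambda$ is in $\CC_4$ if and only if
\begin{equation}
a_4,\quad a_{31},\quad a_{31}+a_{22},\quad a_{22}+a_{211},\quad a_{211},\quad a_{1111}
\end{equation}
are nonnegative. The third inequality, which comes from $r_{22}$, defines a facet,
since $s_4+s_{31}-s_{22}+2s_{211}+s_{1111}$ lies in $\CC_4$ and contains every
$F_I$ except $F_{22}$.

\section{A specialization of the multivariate $(1-t)$-transform}

\subsection{The transform of \cite{NTT}}

Let $\bt=(t_i)_{i\ge1}$ be a sequence of parameters. It is proved in
\cite[Section 4]{NTT} that the linear map
\begin{equation}\label{NTT}
\theta_\bt(R_I)=\sum_{J=(j_1,\dots,j_r)\vDash|I|}(-1)^{\ell(I)+r}(1-t_{j_r})
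\prod_{\substack{k<r\\ j_1+\dots+j_k\notin\Des(I)}}t_{j_k}\ S^J
\end{equation}
is an automorphism of the algebra $\Sym$. Its inverse sends $S_n$ to the
multiparameter Klyachko element, whose denominator is $(1-t_1)\cdots(1-t_n)$.

Let $\theta$ be the specialization at $\bt=(-1,-1,\dots)$. Then \eqref{NTT} becomes
\begin{equation}\label{had}
\theta(R_I)=2(-1)^{\ell(I)-1}\sum_{J\vDash|I|}\ \prod_{x\in\Des(J)}\eps_I(x)\ S^J .
\end{equation}
In this case the result of \cite{NTT} can be checked directly. In
$\theta(R_{IJ})+\theta(R_{I\triangleright J})$, the terms with no descent at $|I|$
cancel, and the others add up to $\theta(R_I)\theta(R_J)$. Moreover, the Hadamard
matrix $\left((-1)^{|\Des(I)\cap\Des(J)|}\right)$ is invertible.

Being an automorphism of algebras, $\theta$ induces an automorphism of $Sym$, for
which we keep the same name. For $f:\Z\to\R$, let
\begin{equation}
W_n(f)=\sum_{J\vDash n}\ \prod_{x\in\Des(J)}f(x)\ h_J ,
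\end{equation}
and set $W_I=W_n(\eps_I)$ for $I\vDash n$. Thus,
\begin{equation}\label{rW}
\theta(r_I)=2(-1)^{\ell(I)-1}W_I,\qquad W_{\bar I}=W_I .
\end{equation}
For example,
\begin{equation}
W_{31}=h_4+h_{22}-h_{211}-h_{1111},\qquad
W_{22}=h_4+2h_{31}-h_{22}-h_{211}-h_{1111}.
\end{equation}
Up to signs and normalization, the same change of coordinates gives the flag
$L$-vector of a graded poset \cite{BH}.

\subsection{Mixtures}

\begin{definition}
A \emph{mixture} for $I\vDash n$ is a finite family of compositions $K\vDash n$,
with weights $\alpha_K>0$ of sum $1$, such that $W_I=\sum_K\alpha_KW_K$. It is
\emph{trivial} if $W_K=W_I$ for all $K$.
\end{definition}

\begin{proposition}\label{reduc}
If all mixtures are trivial, then Theorem \ref{main} holds.
\end{proposition}

\Proof
Applying $\theta$ to $r_I=\sum\alpha_Kr_K$, we get
\begin{equation}
(-1)^{\ell(I)-1}W_I=\sum_K\alpha_K(-1)^{\ell(K)-1}W_K .
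\end{equation}
The coefficient of $h_1^n$ gives $\sum\alpha_K=1$. That of $h_n$ then shows that
all $\ell(K)$ have the parity of $\ell(I)$. So we have a mixture. If it is
trivial, then $\theta(r_K)=\theta(r_I)$ for all $K$.
\qed
\medskip

For $J=(j_1,\dots,j_r)\vDash N$, the coefficient of the monomial $h_J$ in $W_N(f)$
is, up to a positive factor depending only on $J$,
\begin{equation}\label{Phi}
\Phi_J(f)=\sum_{\sigma\in{\mathfrak S}_r}\ \prod_{k=1}^{r-1}
f(j_{\sigma(1)}+\dots+j_{\sigma(k)}).
\end{equation}
A mixture therefore satisfies
\begin{equation}\label{mix}
\Phi_J(\eps_I)=\sum_K\alpha_K\Phi_J(\eps_K)\qquad\text{for all $J\vDash n$.}
\end{equation}
Write $f[a,b,c]=f(a)f(b)+f(a)f(c)+f(b)f(c)$ and
$f_\pm(x)=\frac12(f(x)\pm f(N-x))$. For compositions of $N$ into two or three
parts, \eqref{Phi} reads
\begin{equation}\label{Phi23}
\Phi_{(a,b)}(f)=2f_+(a),\qquad \Phi_{(a,b,c)}(f)=2f_+[a,b,c]-2f_-[a,b,c].
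\end{equation}

The induction will rest on the following substitution, which is of the kind used
in \cite{RSW}.

\begin{proposition}\label{subst}
For each composition $B$, there is an injective endomorphism $\psi_B$ of the
algebra $Sym$ such that $\psi_B(W_I)=W_{I\circ B}$ for all $I$.
\end{proposition}

\Proof
Let $p=|B|$ and $\psi_B(h_k)=W_{kp}(\eps_B)$. This is $h_{kp}$ plus a polynomial
in the $h_j$ with $j<kp$, so $\psi_B$ is injective. The identity follows by
grouping the terms $J$ of $W_{I\circ B}$ according to $\Des(J)\cap p\Z$, since
$\eps_B$ is $p$-periodic and vanishes on $p\Z$.
\qed

\section{Some circulant graphs}

\subsection{The classes of an odd function}

Let $u:\Z_n\to\{0,1,-1\}$ be an odd function, and let $A$ be its support. It
encodes an oriented graph on $\Z_n$, with an arc from $x$ to $y$ when $u(y-x)=1$.
A triple $(x,y,z)$ of elements of $A$ is \emph{cyclic} if $x+y+z=0$ and
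$u(x)=u(y)=u(z)$.

\begin{definition}
Two elements $a,b$ of $A$ are \emph{weakly linked} if $a-b\notin A$, and
\emph{cyclically linked} if $(a,-b,b-a)$ is cyclic. The \emph{classes} of $u$ are
those of the equivalence relation on $A$ generated by both kinds of links.
\end{definition}

Weak links are the forcing relation of Gallai \cite{Gal}, and the arguments below
are adapted from his theory. For the role of $3$-cycles in such questions, see
\cite{BILT}.

If $C$ is a class, so is $-C$. If $(x,y,z)$ is cyclic, consecutive terms of the
sequence $x,-y,z,-x,y,-z$ are linked, so that these six elements lie in one class.
We shall often use the following consequence of the definition.
\begin{itemize}
\item[(P)] If $x,y\in A$, and $x$ and $-y$ are in different classes, then
$x+y\in A$. If moreover $u(x)=u(y)$, then $u(x+y)=u(x)$.
\end{itemize}

\begin{lemma}\label{symm}
Every class satisfies $C=-C$.
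\end{lemma}

\Proof
Suppose that $C\ne-C$. Then all links inside $C$ are weak. Consider the graph on
$\Z_n$ in which $x$ and $y$ are adjacent when $x-y\notin A$. The sets $C$ and $-C$
induce connected subgraphs. As the graph is invariant under translations, so do
$C+C$ and $C+C-C$. Note that a connected subset of $A$ lies in a single class.

By (P), $C+C\subseteq A$, so $C+C$ lies in a class $C'$. We have $C'\neq C$, since
otherwise $C$ would be closed under addition and would contain $0$. By (P) again,
$C+C-C\subseteq A$. This set is connected and contains $C$, hence is equal to $C$.

Suppose that $a,b\in C$ satisfy $u(a)=1$ and $u(b)=-1$. If $x\in C$ and $u(x)=1$,
then (P) gives first $u(x+a)=1$, and then $u(x+a-b)=1$, where $x+a-b$ is again in
$C$. Starting from $x=a$, we reach $b$ in $n-1$ steps, which is absurd. So $u$ is
constant on $C$, and takes the opposite value on $-C$.

Now let $a\in C$. If $u(ja)=u(a)$, then $ja\notin-C$, and (P) gives
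$u((j+1)a)=u(a)$. By induction $u(na)=u(a)$, which contradicts $u(0)=0$.
\qed

\begin{lemma}\label{closed}
If $x,y$ are in a class $C$, $u(x)=u(y)$ and $x+y\in A$, then $x+y\in C$.
\end{lemma}

\Proof
Let $u'$ be obtained from $u$ by changing its sign on $C$. By Lemma \ref{symm}, it
is odd. Whenever $a+b+c=0$,
\begin{equation}\label{ineq}
|u(a)+u(b)+u(c)|\le|u'(a)+u'(b)+u'(c)|.
\end{equation}
Indeed, if the triple is cyclic, or has at most two terms in $A$, then its terms
lying in $A$ are in one class, and both sides are equal. Otherwise, the left-hand
side is $1$ and the right-hand side is odd.

Since $u$ and $u'$ have sum zero, the squares of either side of \eqref{ineq} add up
to $3n|A|$ over all triples of sum zero. So \eqref{ineq} is always an equality. If
$x+y$ were not in $C$, the triple $(x,y,-x-y)$ would not be cyclic, and the two
sides would be $1$ and $3$.
\qed

\begin{proposition}\label{subgroup}
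If $A\neq\emptyset$, there are a class $C_0$ and a subgroup $H$ of $\Z_n$ such
that $A\setminus C_0\subseteq H$, $A\not\subseteq H$, and $u$ is constant on each
coset of $H$ other than $H$.
\end{proposition}

\Proof
Let $H_C$ be the subgroup generated by a class $C$.

First, $u$ is constant on each coset of $H_C$ other than $H_C$. Indeed, let
$x\in A\setminus H_C$ and $a\in C$. Replacing $a$ by $-a$ if necessary, we may
assume that $u(a)=u(x)$. Repeated use of (P) gives $u(x+ja)=u(x)$ for all $j\ge0$,
hence for all $j\in\Z$. This settles the cosets which meet $A$, and $u$ vanishes
on the others.

Next, the subgroups $H_C$ are totally ordered by inclusion. Otherwise, there would
be $a\in C\setminus H_{C'}$ and $b\in C'\setminus H_C$, which we may choose with
$u(a)\neq u(b)$. The first step would give $u(a)=u(a+b)=u(b)$.

Let us show that these subgroups are distinct. Fix $C$, and set
\begin{equation}
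X=\{x\in A\setminus C\mid x+a\notin C\ \text{for some $a\in C$}\}.
\end{equation}
Let $x\in A\setminus C$ and $a\in C$ with $x+a\notin C$, and let $b$ be linked to
$a$. By (P), $x+a$ and $x+b$ are in $A$. We claim that $x+b\notin C$. If the link
is weak, this holds because $x+a$ and $x+b$ are weakly linked. If it is cyclic,
then $-b$ and $a-b$ are elements of $C$ at which $u$ takes opposite values. If
$x+b$ were in $C$, Lemma \ref{closed} would put $(x+b)-b=x$ or $(x+b)+(a-b)=x+a$ in
$C$, which is not the case.

It follows that for $x\in X$, we have $x+b\in A\setminus C$ for all $b\in C$. Then
$x+b\in X$, since $(x+b)-b\notin C$. Thus $X$ is a union of cosets of $H_C$, and
as $0\notin X$, it is disjoint from $H_C$. Now let $a\in C$ and $b\in C'\neq C$.
The sum $a+b$ lies outside one of these classes, say $C$. Then $b\in X$, so that
$H_{C'}\neq H_C$.

We take for $C_0$ the class with the largest subgroup, and for $H$ the second
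largest subgroup, or $H=0$ if there is only one class.
\qed

\subsection{Coefficients with two or three parts}

As in \cite{BTW}, we begin by comparing the positions $x$ and $n-x$.

\begin{proposition}\label{three}
In a mixture for $I$, every $K$ satisfies $g_K=g_I$, and on each class of $u_I$,
either $u_K=u_I$ or $u_K=-u_I$.
\end{proposition}

\Proof
Write $g=g_I$, $u=u_I$, and let $A$ be the support of $u$. By \eqref{mix} and
\eqref{Phi23},
\begin{equation}\label{eq2}
g(a)=\sum_K\alpha_Kg_K(a),
\end{equation}
\begin{equation}\label{eq3}
g[x,y,z]-u[x,y,z]=\sum_K\alpha_K\left(g_K[x,y,z]-u_K[x,y,z]\right).
\end{equation}
The last equation holds for all nonzero $x,y,z\in\Z_n$ of sum zero, because either
$(x,y,z)$ or $(-x,-y,-z)$ is represented by a composition of $n$.

If $a\notin A$ and $a\neq0$, then $g(a)=\pm1$, and \eqref{eq2} forces
$g_K(a)=g(a)$, whence $u_K(a)=0$. For $a\in A$, consider the unit vectors
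\begin{equation}
\zeta_K(a)=u(a)\,\big(g_K(a),u_K(a)\big)\in\R^2 .
\end{equation}
Let $a\neq b$ be linked, and apply \eqref{eq3} to $(a,-b,b-a)$.

If the link is weak, then $g_K(b-a)=g(b-a)$ and $u_K(b-a)=0$, while $g_K(a)$ and
$g_K(b)$ have mean zero by \eqref{eq2}. There remains
\begin{equation}
u(a)u(b)=\sum_K\alpha_K\big(g_K(a)g_K(b)+u_K(a)u_K(b)\big),
\end{equation}
that is, $\sum_K\alpha_K\,\zeta_K(a)\cdot\zeta_K(b)=1$.

If the link is cyclic, the left-hand side of \eqref{eq3} is $-3$. The parenthesis
on the right is a sum of three terms of the form $g_K(x)g_K(y)-u_K(x)u_K(y)\ge-1$,
so all of them are equal to $-1$. For the pair $(a,-b)$, this says that
$\zeta_K(a)\cdot\zeta_K(b)=1$.

In both cases, $\zeta_K(a)=\zeta_K(b)$ for all $K$. Hence $\zeta_K$ is constant on
each class. By Lemma \ref{symm}, $\zeta_K(-a)=\zeta_K(a)$. The first coordinate of
$\zeta_K$ being an odd function, it must vanish. So $g_K=0=g$ on $A$, and $uu_K$ is
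a constant sign on each class.
\qed

\begin{example}{\rm
For $I=(3,3,1,1,3,1)$, the classes of $u_I$ are $\{4,8\}$ and the set of odd
residues modulo $12$. Changing the sign of $u_I$ on the first one gives
$K=(3,1,2,1,4,1)$. The functions $W_I$ and $W_K$ have the same coefficients on all
$h_J$ with $\ell(J)\le3$, but $I$ and $K$ are not equivalent, since they do not
have the same parts. Longer compositions $J$ are therefore needed.}
\end{example}

\section{Borders and periods}

In this section, we fix $I\vDash n$ and write $\eps=\eps_I=g+u$. If $p$ divides
$n$, the zero set of $\eps^{(p)}$ is exactly $p\Z$. We denote by $p'$ the least
period of $\eps^{(p)}$, so that $p\mid p'\mid n$. Note that $p'=p$ if and only if
$I$ has the form $I_1\circ B$ with $|B|=p$.

A composition $J$ is \emph{$p$-primitive} if $p$ divides $|J|$, but does not divide
the sum of any nonempty proper subfamily of its parts.

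\begin{definition}
Let $p$ divide $n$. A positive multiple $c$ of $p$ is a \emph{$p$-border} if
$\Phi_J(\eps)=\Phi_J(\tau_c\eps)$ for all $p$-primitive $J\vDash c$. We say that
$p$ is \emph{rigid} if, whenever the sum of two distinct $p$-borders is a period of
$\eps^{(p)}$, both of them are periods of $\eps^{(p)}$.
\end{definition}

A word of length $N$ whose prefixes of lengths $c$ and $N-c$ are also suffixes is
invariant under rotation by $c$. Rigidity asks for the same conclusion when
prefixes and suffixes are only compared through the $\Phi_J$.

\subsection{A first rigid divisor}

\begin{proposition}\label{base}
If $p$ divides $n$ and is the least period of $u^{(p)}$, then $p$ is rigid.
\end{proposition}

\Proof
Set $v=u^{(p)}$ and $f=\eps^{(p)}$. Let $c$ be a $p$-border, and let $\Delta$ be
the $c$-periodic function such that
\begin{equation}\label{Delta}
2\Delta(x)=f(x)-f(x-c)\qquad(0\le x<c).
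\end{equation}
We first prove that $\Delta$ is $p$-periodic.

For $0<x<c$ and $p\nmid x$, we have $2\Delta(x)=g(x)-g(c-x)$. So $\Delta$ is odd.
If $v(x)\ne0$, then also $v(c-x)\neq0$, so $g(x)=g(c-x)=0$. Hence $v\Delta=0$. With
the notation of \eqref{Phi23} for $N=c$, we have at these positions $x$
\begin{equation}
\eps_+=(\tau_c\eps)_+,\qquad \eps_-=v+\Delta,\qquad(\tau_c\eps)_-=v-\Delta .
\end{equation}
Thus $(v+\Delta)[x,y,z]=(v-\Delta)[x,y,z]$ for every $p$-primitive
$(x,y,z)\vDash c$. As $v\Delta=0$, this can be written
\begin{equation}\label{prod}
\big(v(x)+v(y)+v(z)\big)\big(\Delta(x)+\Delta(y)+\Delta(z)\big)=0 .
\end{equation}
Both functions being odd and $c$-periodic, \eqref{prod} holds for all integers
$x,y,z\notin p\Z$ of sum zero.

Suppose that $\Delta(x)\neq0$. Then $p\nmid x$ and $v(x)=0$. Since $p$ is the least
period of $v$, there is $y$ with $v(y)\neq v(x+y)$, that is, $v(y)+v(z)\neq0$ for
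$z=-x-y$. If $p$ divided $y$, we would have $v(y)=0$ and $v(z)=-v(x)=0$. So
$p\nmid y$, and likewise $p\nmid z$. Exchanging $y$ and $z$ if necessary, we may
assume that $v(y)\neq0$. Then $\Delta(y-kp)=0$ for all $k$, and \eqref{prod}
applied to $(x+kp,y-kp,z)$ gives $\Delta(x+kp)=-\Delta(z)$. This is independent of
$k$, so $\Delta$ is $p$-periodic.

Now let $c>c'$ be $p$-borders whose sum $N$ is a period of $f$, and set
\begin{equation}
D(x)=f(x)-f(x-c)=f(x)-f(x+c').
\end{equation}
This function takes its values in $\{0,\pm2\}$, and on $[0,c)$ it depends only on
$x$ modulo $p$. For $0\le x<p$, we have $x+c'<c$, so that
\begin{equation}
f(x)-f(x+2c')=D(x)+D(x+c')=2D(x).
\end{equation}
This forces $D(x)=0$, and $D$ vanishes on $[0,c)$.

For $c\le x<N$, we have $D(x)=f(y-c')-f(y)$ with $y=x-c\in[0,c')$. Since $c'$ is a
$p$-border, this also depends only on $x$ modulo $p$. But the sum of $D$ over a
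residue class modulo $p$ in $[0,N)$ is zero. Hence $D=0$, and $c$ and $c'$ are
periods of $f$.
\qed

\subsection{From $p$ to $p'$}

\begin{proposition}\label{step}
Let $p$ be rigid, and let $N$ be a positive multiple of $p'$. Let
$f_1,\dots,f_k:\Z\to[-1,1]$ satisfy $f_i^{(p)}=\eps^{(p)}$, and let
$\alpha_1,\dots,\alpha_k>0$ have sum $1$. Suppose that
\begin{equation}\label{hyp}
\sum_i\alpha_i\Phi_J(f_i)=\Phi_J(\eps)\qquad\text{for all $p'$-primitive $J\vDash N$.}
\end{equation}
Then $f_i(c)=\eps(c)$ for all $i$ and all $0<c<N$ not divisible by $p'$.
\end{proposition}

\Proof
Suppose that this fails at $c$, which must be a multiple of $p$. Let $c'=N-c$ and
$\delta=\sum\alpha_if_i-\eps$. Since $\eps(c)=\pm1$, we have $\delta(c)\neq0$.

Let $J\vDash c$ be $p$-primitive. Appending the part $c'$ to $J$ gives a
$p'$-primitive composition of $N$, because $p'$ divides neither $c$ nor $c'$. In a
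rearrangement of this composition, a proper partial sum can be divisible by $p$
only if the appended part comes last or first. There is then exactly one such sum,
equal to $c$ or to $c'$ respectively. Since $\eps(c'+x)=\eps(x-c)$ for
$x\notin p\Z$, \eqref{hyp} reduces to
\begin{equation}\label{cut}
\delta(c)\,\Phi_J(\eps)+\delta(c')\,\Phi_J(\tau_c\eps)=0 .
\end{equation}
For $J=(c)$, we get $\delta(c')=-\delta(c)$. In particular $c\neq c'$, and
\eqref{cut} now says that $c$ is a $p$-border. By symmetry, so is $c'$. As $p$ is
rigid, $c$ is a period of $\eps^{(p)}$, which contradicts $p'\nmid c$.
\qed

\begin{corollary}\label{up}
If $p$ is rigid, so is $p'$.
\end{corollary}

\Proof
Let $f=\eps^{(p')}$, and let $c$ be a $p'$-border. Since $p'\mid c$, we have
$(\tau_c\eps)^{(p)}=\eps^{(p)}$. Proposition \ref{step}, applied with $N=c$ to the
single function $\tau_c\eps$, gives $f(x)=f(x-c)$ for $0\le x<c$.

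Suppose that $c'$ is another $p'$-border, and that $c+c'$ is a period of $f$. For
$c\le x<c+c'$, the same property of $c'$ gives $f(x-c)=f(x-c-c')=f(x)$. So $c$ is a
period of $f$, and so is $c'$.
\qed

\section{The facets}\label{secproof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{reduc}, it only remains to prove the following.

\begin{theorem}
Every mixture is trivial.
\end{theorem}

\Proof
Consider a mixture for $I\vDash n$, and argue by induction on $n$. If $u_I=0$, in
particular if $n=1$, Proposition \ref{three} shows that all $K$ are equal to $I$.

Otherwise, let $C_0$ and $H=m\Z/n\Z$, with $m\mid n$, be given by Proposition
\ref{subgroup} for $u=u_I$. Replacing $K$ by $\bar K$ preserves $W_K$ and $g_K$,
and changes the sign of $u_K$. By Proposition \ref{three}, we may thus assume that
$u_K=u$ on $C_0$ for all $K$. As the other classes lie in $H$, all $\eps_K$ then
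agree with $\eps_I$ outside $m\Z$.

The function $u^{(m)}$ is nonzero and $m$-periodic. Let $p$ be its least period, a
divisor of $m$. Since $u^{(m)}$ vanishes at $0$, it vanishes on $p\Z$. Hence $p>1$
and $u^{(p)}=u^{(m)}$. By Proposition \ref{base},
\begin{equation}\label{state}
\text{$p$ is rigid, and}\quad \eps_K^{(p)}=\eps_I^{(p)}\quad\text{for all $K$.}
\end{equation}
If $p$ satisfies \eqref{state}, so does $p'$. This follows from Corollary \ref{up},
and from Proposition \ref{step} applied to the $\eps_K$ with $N=n$, the hypothesis
being supplied by \eqref{mix}. Since $p\mid p'\mid n$, we arrive after finitely
many steps at a divisor $p>1$ satisfying \eqref{state} and $p'=p$.

Then $\eps_I^{(p)}$ is the sign function of a composition $B$ of $p$. We have
$I=I_1\circ B$ and $K=K_1\circ B$ for all $K$, where $I_1$ and the $K_1$ are
compositions of $n/p$. As $\psi_B$ is injective (Proposition \ref{subst}), the
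$K_1$ form a mixture for $I_1$. It is trivial by induction, and applying $\psi_B$
we get $W_K=W_I$.
\qed

\begin{corollary}
The facets of $\CC_n$ are the sets $\{f\in\CC_n\mid\<f,r_I\>=0\}$, and they are in
bijection with the equivalence classes of compositions of $n$. For each $I\vDash n$,
there is a symmetric function $\sum_Jc_JF_J$ with nonnegative integer coefficients
such that $c_J=0$ exactly when $J$ is equivalent to $I$.
\end{corollary}

\Proof
By Theorem \ref{main}, distinct ribbon Schur functions span distinct extreme rays
of the dual cone. For the last assertion, take a rational point in the relative
interior of the facet and clear denominators.
\qed
\medskip

The enumeration of \cite{Rub} now counts the facets. Their Dirichlet generating
function is
\begin{equation}
\frac{2a(s)b(s)}{a(s)+b(s)},\qquad\text{where}\quad
a(s)=\sum_{n\ge1}\frac{2^{n-1}}{n^s},\quad
b(s)=\sum_{n\ge1}\frac{2^{\lfloor n/2\rfloor}}{n^s},
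\end{equation}
and the first values are $1,2,3,6,10,20,36,72,135,272,528,1052$.

\subsection{Finite Coxeter groups}

Let $(G,S)$ be a finite Coxeter system. For $T\subseteq S$, let $\varphi_T$ be the
permutation character of $G$ on the cosets of the parabolic subgroup
$G_{S\setminus T}$. The descent representations of Solomon \cite{Sol1} have the
characters
\begin{equation}
\chi_D=\sum_{T\subseteq D}(-1)^{|D\setminus T|}\varphi_T\qquad(D\subseteq S).
\end{equation}
In type $A$, their Frobenius characteristics are the $r_I$.

It is known \cite{Sol2} that $\varphi_T=\varphi_{T'}$ if and only if
$G_{S\setminus T}$ and $G_{S\setminus T'}$ are conjugate, in which case $|T|=|T'|$,
and that the distinct $\varphi_T$ are linearly independent. Let $s^*=w_0sw_0$,
where $w_0$ is the longest element. Then $\chi_{D^*}=\chi_D$. Moreover,
$\varphi_{\{s\}}=\varphi_{\{t\}}$ only for $t\in\{s,s^*\}$. Indeed, the line fixed
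by $G_{S\setminus\{s\}}$ consists of two half-lines, which are conjugate to the
edges of the fundamental chamber indexed by $s$ and $s^*$, and distinct edges of
this chamber are not conjugate.

\begin{theorem}
In any finite Coxeter group, if $\chi_D=\sum_E\alpha_E\chi_E$ with all
$\alpha_E>0$, then $\chi_E=\chi_D$ for all $E$ occurring in the sum.
\end{theorem}

\Proof
The linear map $\varphi_T\mapsto(1+z)^{|T|}$ sends $\chi_E$ to $z^{|E|}$. Hence
$\sum\alpha_E=1$, and $|E|=|D|$ for all $E$. If $G=G_1\times G_2$, then
$\chi_E=\chi_{E_1}\otimes\chi_{E_2}$, and applying this map with $z=1$ to one factor
gives a relation of the same form in the other. We may therefore assume that $G$ is
irreducible, and by Theorem \ref{main}, that it is not of type $A$. The involution
$*$ of $S$ has then at most one orbit of size two, except in type $E_6$, where it
has two.

For each orbit $O=\{s,s^*\}$, the coefficient of $\varphi_{\{s\}}$ gives
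\begin{equation}\label{orbit}
|D\cap O|=\sum_E\alpha_E|E\cap O| .
\end{equation}
So all $E$ agree with $D$ on the orbits which are contained in $D$ or disjoint from
it. If there is at most one other orbit, $|E|=|D|$ implies $E\in\{D,D^*\}$.

In the remaining case, $G$ is of type $E_6$, and $D$ has exactly one element in each
orbit of size two. Let $O$ consist of the ends of the two long arms of the diagram.
As $S\setminus O$ is the only subdiagram of type $D_4$, the coefficient of
$\varphi_O$ shows that no $E$ contains $O$. By \eqref{orbit}, each $E$ has exactly
one element in $O$, hence also in the other orbit of size two. This leaves four
sets, exchanged in pairs by $*$. The $\chi_E$ thus take at most one value other
than $\chi_D$, and since their mean is $\chi_D$, they take none.
\qed

\section{Appendix: the Schur $Q$-functions of frayed ribbons}

The transform $\theta$ is also well suited to Schur $Q$-functions, for which we
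refer to \cite[III.8]{Mcd}.

On the alphabet $1'<1<2'<2<\cdots$, write $a\prec b$ if $a<b$, or if $a=b$ is
unprimed. The letters $k$ and $k'$ have weight $x_k$. For a shifted skew shape $D$,
the function $Q_D$ enumerates the fillings in which $a\prec b$ when $b$ is
immediately to the right of $a$, and $a\not\prec b$ when $b$ is immediately above
$a$. The one-row functions $q_k$ have a generating series satisfying $q(t)q(-t)=1$,
and the algebra they generate is freely generated by $q_1,q_3,\dots$. The image
$\rr_I$ of $r_I$ under $h_k\mapsto q_k$ is the $Q$-function of a ribbon \cite{BW}.
It enumerates the words $a_1\cdots a_n$ such that $a_i\not\prec a_{i+1}$ exactly for
$i\in\Des(I)$.

A \emph{frayed ribbon} \cite{GS} of size $n\ge3$ is a connected shifted skew shape
with two cells on the main diagonal, and one cell on each of the next $n-2$
diagonals. Call the latter cells $c_3,\dots,c_n$. The shape is encoded by
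$w=(w_3,\dots,w_{n-1})$, where $w_i=1$ if $c_{i+1}$ is to the right of $c_i$, and
$w_i=-1$ if it is above $c_i$. The \emph{antipodal reflection} $D^a$ of $D$ is
encoded by $-w$, and it is known that $Q_{D^a}=Q_D$ (see \cite{GS}).

Gillespie and Salois conjectured the converse. They checked it for $n\le11$, and
proved it for shapes with at most one turn, and for those with two turns separated
by at most one cell.

\begin{theorem}
If two frayed ribbons satisfy $Q_D=Q_E$, then $E=D$ or $E=D^a$.
\end{theorem}

\Proof
Let $D$ and $E$ be encoded by $w$ and $w'$. For $n\le4$ we always have $w'=\pm w$,
so we assume that $n\ge5$.

Let $I$ and $K$ be the compositions of $n$ with signs $(1,1,w_3,\dots,w_{n-1})$ and
$(-1,1,w_3,\dots,w_{n-1})$. Then
\begin{equation}\label{fray}
Q_D=\rr_K-\rr_I .
\end{equation}
Indeed, fix the letters $a_3,\dots,a_n$ in the cells $c_3,\dots,c_n$. The letters
$a\prec a_3$ are $1',1,\dots,k',k$ for some $k\ge0$. Let $y=2(x_1+\dots+x_k)$ be
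their total weight. The two diagonal cells contribute $y(q_1-y)$ to $Q_D$. The
letters $a_1,a_2$ contribute $q_2(x_1,\dots,x_k)=y^2/2$ to $\rr_I$, and
$q_1y-y^2/2$ to $\rr_K$.

Let $z_k$ be the image of $\theta^{-1}(h_k)$ under $h_j\mapsto q_j$, and
$Z=\sum_{k\ge1}z_kt^k$. By \eqref{rW} for one-part compositions,
$q(t)=(1+Z)/(1-Z)$. Hence $Z$ is an odd series, and $z_1,z_3,\dots$ are
algebraically independent. Writing $z_J=z_{j_1}\cdots z_{j_r}$, we get from
\eqref{rW}, \eqref{fray} and $z_2=0$
\begin{equation}\label{QD}
Q_D=\pm4\sum_{J\vDash n,\ j_1\ge3}\ \prod_{i\in\Des(J)}w_i\ z_J .
\end{equation}

Let $P_k=\sum_{J\vDash k}z_J$ and $P_0=1$. The even part of
$\sum P_kt^k=(1-Z)^{-1}$ is $(1-Z^2)^{-1}$, so that $P_{2k}\equiv P_k^2$ modulo $2$
in $\Z[z_1,z_3,\dots]$. Also, $P_1,P_3,\dots$ are algebraically independent modulo
$2$, by triangularity. By uniqueness of binary expansions, the products of $P_k$
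with distinct positive indices are linearly independent modulo $2$.

Write $w_iw_i'=(-1)^{\gamma_i}$ with $\gamma_i\in\Z_2$, and let $(-1)^{\gamma_n}$ be
the product of the signs in front of \eqref{QD} for $D$ and for $E$. For
$3\le i<n$, the sum of the $z_J$ with $j_1\ge3$ and $i\in\Des(J)$ is
$(P_i-P_1P_{i-1})P_{n-i}$. For $i=n$, this expression is the sum of all $z_J$ with
$j_1\ge3$. Dividing $Q_D-Q_E=0$ by $8$, we obtain
\begin{equation}
\sum_{i=3}^n\gamma_i\,(P_iP_{n-i}+P_1P_{i-1}P_{n-i})\equiv0\pmod 2 .
\end{equation}
The only products with a repeated index which can occur here are
\begin{equation}
P_{n/2}^2\equiv P_n,\qquad P_1P_{(n-1)/2}^2\equiv P_1P_{n-1},\qquad
P_1^2P_{n-2}\equiv P_2P_{n-2}.
\end{equation}
Let $3\le i\le n-3$. The coefficient of $P_iP_{n-i}$ gives $\gamma_i=\gamma_{n-i}$,
and that of $P_1P_iP_{n-i-1}$ gives $\gamma_{i+1}=\gamma_{n-i}$. (When the product
has a repeated index, the corresponding equality is trivial.) Finally, the
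coefficient of $P_2P_{n-2}$ gives $\gamma_{n-2}=\gamma_{n-1}$. Hence
$\gamma_3=\dots=\gamma_{n-1}$, that is, $w'=\pm w$.
\qed

\end{document}
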